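\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}

\def\ket#1{|#1\rangle}
\def\ip#1#2{\langle #1,#2\rangle}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Cnot{{\rm CNOT}}
\def\Csign{{\rm CSIGN}}
\def\add{\mathrel{{+}{=}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}

\title{Non-catastrophic Encoders of Optimal Size and Depth for
Quantum Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the worst-case size and depth of
shift-invariant Clifford encoders for quantum convolutional codes.
Consider a code with $n\ge3$ qubits and $r<n$ stabilizer generators
per block and with overall constraint length $\nu$, and let
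$\beta=(\nu+r)/\log(n+\nu)$. We give a polynomial-time algorithm which
computes a non-catastrophic encoder of depth $O(\beta+\log n)$ with
$O(n\beta+n)$ gates per block and without work qubits. As in the work
of Grassl and R\"otteler (quant-ph/0602129), a code with a
catastrophic stabilizer matrix is first replaced by a subcode of
finite index. We prove matching lower bounds for all such $n$, $r$,
and $\nu$. We also obtain a proof of the conjecture of Grassl and
R\"otteler that every quantum convolutional stabilizer code has an
encoder of polynomial depth.
\end{abstract}

\section{Introduction}

A quantum convolutional code protects a stream of qubits by means of a
stabilizer which is invariant under shifts by one block of $n$ qubits
\cite{OlTi04}. Its encoder should have the same symmetry, and neither
the encoder nor its inverse should turn a single error into infinitely
many. Grassl and R\"otteler \cite{GR06} showed that this can always be
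achieved after passing to a subcode of finite index: there is a
shift-invariant Clifford encoder whose depth does not depend on the
length of the stream. The subject of this paper is how large that
depth, and the number of gates per block, have to be.

The algorithm of \cite{GR06} computes Smith normal forms repeatedly,
and its analysis does not exclude exponential depth. In \cite{GR07}, a
depth polynomial in $n$ and in the overall constraint length $\nu$ was
obtained for CSS codes and for product codes, and it was conjectured
that the same is possible for all stabilizer codes. A step towards
this conjecture was made in \cite{GR10}, but to our knowledge it has
remained open. Haah's classification of one-dimensional codes
\cite{Haah} concerns the existence of such circuits. Houshmand,
Hosseini-Khayat, and Wilde \cite{HHW} constructed non-catastrophic
encoders of minimal memory in which a unitary of polynomial depth acts
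on one block and on up to $\nu$ memory qubits. These unitaries are
applied one after the other, so that their result does not bound the
depth of the whole circuit independently of the length of the stream.
For block codes, on the other hand, it is known that Clifford circuits
on $n$ qubits have worst-case size $\Theta(n^2/\log n)$ \cite{PMH,AG}
and depth $\Theta(n/\log n)$ \cite{Jiang}. The leading constant of the
depth was recently found by Tamiya \cite{Tamiya}.

Here we prove the conjecture and find the exact order of growth. For
codes of rate $k/n$ with $n\ge3$ and $0<k<n$, the worst-case number of
gates per block and the worst-case depth are
\[
\Theta\Bigl(\frac{n(\nu+r)}{\log(n+\nu)}+n\Bigr)
\quad\text{and}\quad
\Theta\Bigl(\frac{\nu+r}{\log(n+\nu)}+\log n\Bigr),
\]
respectively, where $r=n-k$. The gates are those of \cite{GR06}, and
the implied constants are absolute. In particular, for fixed $n$ the
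encoder needs asymptotically fewer gates per block than the stabilizer
matrix has coefficients. In the remaining cases $n\le2$ and $k=0$ we
obtain depth $O(n+\nu)$.

If the generators are eliminated one at a time, then each elimination
may multiply the degrees of the others. We therefore eliminate only
one generator. The qubit which it sets free is used to move a logical
qubit out of the code and into a different code of the same rate and
of smaller degree. All operators needed for this exchange have degree
at most proportional to the amount by which the degree of the code
drops. This gives a factorization of the encoder into transvections of
total length $O(\nu+r)$. A second argument realizes any such product
with a logarithmic saving in both size and depth.

\section{Stabilizers and Minimal Bases}

We use the polynomial formalism of \cite{OlTi04,GR06}. Let
$R=\F_2[D,D^{-1}]$. We write $\bar f(D)=f(1/D)$ for $f\in R$ and
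$A^\dagger=\bar A^t$ for matrices. A Pauli operator of finite support
corresponds to a row vector $v=(x|z)\in R^{2n}$, where the coefficient
of $D^j$ describes block $j$. Phases are ignored, as the signs of the
generators can be adjusted by Pauli gates at the input of the encoder.
The $i$th qubits of all blocks form \emph{wire} $i$, and $X_i$, $Z_i$
denote the two unit vectors belonging to this wire.

A vector or matrix is \emph{supported} in an interval if all exponents
occurring in it lie in that interval. Its \emph{degree} is the
difference between the largest and the smallest exponent. Its
\emph{norm} $\|\cdot\|$ is the largest absolute value of an exponent,
so that $\|AB\|\le\|A\|+\|B\|$ and $\|A+B\|\le\max(\|A\|,\|B\|)$. Its
\emph{length} is $2\|\cdot\|+1$. Logarithms are to base two.

Commutation is described by the form
\[
\ip{(x|z)}{(x'|z')}=xz'^\dagger+zx'^\dagger .
\]
The coefficient of $D^j$ in $\ip vw$ is one if and only if $v$ and
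$D^jw$ anticommute. The form is linear in its first argument, and
\begin{equation}\label{eq:even}
\ip wv=\overline{\ip vw},\qquad
\ip vv=h+\bar h\ \text{ with }h=xz^\dagger .
\end{equation}
We call $v$ \emph{isotropic} if $\ip vv=0$, and we call a submodule
$L$ \emph{self-orthogonal} if $L\subseteq L^\bot$.

\begin{definition}[Saturation and Degree]
The saturation of a submodule of $R^{2n}$ consists of all vectors
which have a non-zero multiple in it. Let $L$ be saturated, i.\,e.,
equal to its saturation or, equivalently, a direct summand of
$R^{2n}$. For a basis $g_1,\dots,g_r$ of $L$ let
$g_1\wedge\dots\wedge g_r$ be the vector of $r\times r$ minors. Its
degree, which does not depend on the basis, is denoted by $\deg L$.
\end{definition}

If $L$ is the saturation of the span of independent vectors
$v_1,\dots,v_r$, then $v_1\wedge\dots\wedge v_r$ is a non-zero
multiple of $g_1\wedge\dots\wedge g_r$, and hence
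\begin{equation}\label{eq:sat}
\deg L\le\deg v_1+\dots+\deg v_r .
\end{equation}

A quantum convolutional code is given by a polynomial stabilizer
matrix $S(D)$ with $r=n-k$ independent rows which span a
self-orthogonal module. The sum $\nu$ of the row degrees is the
overall constraint length. The saturation $L$ of the row span is again
self-orthogonal, and $\deg L\le\nu$ by (\ref{eq:sat}). Passing to $L$
replaces all elementary divisors of $S(D)$ by one, so $L$ is the
stabilizer of the subcode of finite index which is encoded in
\cite{GR06}. If $S(D)$ is non-catastrophic, nothing is changed. From
now on, a \emph{stabilizer} is a saturated self-orthogonal module.

\begin{theorem}[Forney \cite{Forney}]\label{th:forney}
A saturated module $L$ has a minimal basis, i.\,e., a basis of
polynomial vectors $g_i$ whose constant coefficient vectors are
linearly independent and whose leading coefficient vectors are
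linearly independent. Moreover:
\begin{enumerate}
\item[(a)] $\deg L=\sum_i\deg g_i$.
\item[(b)] A sum of distinct shifts $D^jg_i$ is supported in an
interval only if each summand is.
\item[(c)] $\deg L^\bot=\deg L$.
\end{enumerate}
\end{theorem}

Part (c) is usually stated for the Euclidean dual. It differs from
$L^\bot$ by exchanging the two halves and substituting $1/D$ for $D$,
and neither changes the degree. Minimal bases can be computed in
polynomial time by linear algebra over $\F_2$.

We will also need two standard facts about greatest common divisors.
The first is the stable range property \cite{Bass} of a principal
ideal domain.

\begin{lemma}\label{lem:gcd}
(a) For $a,b,c\in R$ with $c\ne0$ there is $t\in R$ with
$\|t\|\le\deg c$ and $\gcd(b+ta,c)=\gcd(a,b,c)$.

(b) If $h,c_1,\dots,c_s$ have norm at most $\delta$ and $h$ is in the
ideal generated by the $c_j$, then $h=\sum_jt_jc_j$ with
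$\|t_j\|\le4\delta$.
\end{lemma}
\begin{IEEEproof}
(a) We may assume that $\gcd(a,b,c)=1$. Let $t$ be the largest divisor
of $c$ coprime to $b$, normalized to be a polynomial with constant
term one. Every prime factor of $c$ divides exactly one of $b$ and
$ta$. (b) Let $c_1\ne0$. In any solution reduce $t_2,\dots,t_s$ modulo
$c_1$ to polynomials of degree less than $\deg c_1\le2\delta$, and
then solve for $t_1$.
\end{IEEEproof}

\section{Shift-invariant Circuits for Transvections}

A \emph{string} consists of a gate and all its shifts by multiples of
$n$ qubits. Table~\ref{table:gates} shows the strings of \cite{GR06}.
They have depth one, except that a $\Csign$ string within a single
wire has depth two. A \emph{circuit} is a finite sequence of strings.
Its \emph{size} is the number of strings, i.\,e., the number of gates
per block. Its matrix acts on $R^{2n}$ from the right, and reversing
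the sequence inverts the matrix.

\begin{table}
\caption{Action of the gate strings on $(x|z)$, where $\ell\in\Z$.
\label{table:gates}}
\vskip-4ex
\[\def\arraystretch{1.3}
\begin{array}{ll}
\hline
\text{gate}&\text{action}\\
\hline
H& x_i\leftrightarrow z_i\\
P& z_i\add x_i\\
\Cnot,\ i\ne j& x_j\add D^\ell x_i,\quad z_i\add D^{-\ell}z_j\\
\Csign,\ i\ne j\text{ or }\ell\ne0&
 z_j\add D^\ell x_i,\quad z_i\add D^{-\ell}x_j\\
\hline
\end{array}
\]
\vskip-2ex
\end{table}

\begin{definition}[Encoder]
An encoder for a stabilizer $L$ of rank $r$ is a circuit on $n$ wires
which maps $L_0=RZ_1+\dots+RZ_r$ onto $L$.
\end{definition}

Such an encoder and its inverse have finite depth. Hence they are
non-catastrophic and can be applied online \cite{GR06}.

We say that a circuit has \emph{cost} $c$ if it has size $O(nc+n)$ and
depth $O(c+\log n)$. Costs add under concatenation, provided that all
but a bounded number of them are $\Omega(\log n)$. In this section
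$n\ge3$, and $n_0$ is a sufficiently large absolute constant. We put
\[
\phi(\lambda)=\lambda/\log(n+\lambda).
\]
This function is increasing, and $\phi(c\lambda)\le c\,\phi(\lambda)$
for $c\ge1$.

A wire on which the desired operation acts trivially is called
\emph{idle}. We will borrow idle wires, in whatever state they are,
and restore them. Note that a $\Cnot$ circuit is determined by its
action on $x$. The next three lemmas adapt known methods to strings:
the parallelization of Moore and Nilsson \cite{MN}, Lupanov's table
method \cite{Lupanov}, and its low-depth version on borrowed qubits
due to Jiang et al.\ \cite{Jiang}.

\begin{lemma}\label{lem:par}
Given $2N$ idle wires, a product of $N$ $\Csign$ strings can be
realized with size $O(N)$ and depth $O(\log(N+1))$. The same holds for
$N$ $\Cnot$ strings if no wire is both a control and a target.
\end{lemma}
\begin{IEEEproof}
First consider adding $D^{\ell_1}x_i,\dots,D^{\ell_q}x_i$ to $q$
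distinct wires other than $i$. A binary tree $C$ of $\Cnot$ strings on
these wires maps $(D^{\ell_1},0,\dots,0)$ to
$(D^{\ell_1},\dots,D^{\ell_q})$. Apply $C^{-1}$, add $D^{\ell_1}x_i$
to the first wire, and apply $C$. This has size $O(q)$ and depth
$O(\log(q+1))$.

A $\Csign$ gate on bits $\xi,\eta$ produces the phase
$(-1)^{\xi\eta}$. Assign two idle wires, holding bits $\xi',\eta'$, to
each string. We have
\[
\xi\eta=\xi'\eta'+(\xi'{+}\xi)\eta'+(\xi'{+}\xi)(\eta'{+}\eta)
+\xi'(\eta'{+}\eta).
\]
So we alternate four layers of disjoint $\Csign$ strings on the idle
wires with the addition of all $\xi$, all $\eta$, all $\xi$, and all
$\eta$. Each of these additions is done by trees on disjoint sets of
wires. The second claim follows by applying $H$ to the targets.
\end{IEEEproof}

\begin{lemma}\label{lem:table}
Let $n\ge n_0$, and let $\delta\le n^{1/4}$ signals of the form
$D^\ell x_i$ be given. Adding a prescribed sum of signals to each wire
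which is not the source of a signal has cost $\delta/\log n$.
\end{lemma}
\begin{IEEEproof}
We treat the targets in two halves, so that there are at most $n/2$
targets and at least $n/3$ idle wires. Let
$b=\lfloor\frac12\log n\rfloor$. Divide the signals into
$\lceil\delta/b\rceil$ groups of at most $b$, and process $b$ groups
per round (possibly fewer in the last round).

Consider a round with $q\le b$ groups. If a non-zero sum $\sigma$ of
signals from one group is required by $c$ targets, reserve
$\lceil c/(8b)\rceil$ idle wires for $\sigma$, and assign at most $8b$
of these targets to each of them. In total at most $b2^b+n/16$ wires
are reserved.

Let $E$ add every $\sigma$ to all wires reserved for it. Conjugation
by trees as above reduces this to adding $\sigma$ to one of these
wires, i.\,e., to at most $b^22^b$ strings in all. As $n\ge n_0$,
enough idle wires remain for Lemma~\ref{lem:par}. So $E$ has size
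$O(n)$ and depth $O(b)$. Let $F$ add every reserved wire to the
targets assigned to it. This is described by a bipartite graph with at
most $qn$ edges and maximal degree at most $8b$. By K\"onig's edge
coloring theorem, $F$ has depth at most $8b$. The sequence $F,E,F,E$
adds the required sums to the targets and restores the reserved wires.

There are $\lceil\delta/b^2\rceil$ rounds. Hence the depth is
$O(\delta/b+b)$ and the size is $O(n\delta/b+n)$.
\end{IEEEproof}

\begin{definition}[Fan]
A fan is an operation
\[
x_j\add c_jx_i\ \ (j\ne i),\qquad z_i\add\textstyle\sum_{j\ne i}\bar c_jz_j
\]
with $c_j\in R$, possibly conjugated by $H$ on some of the wires. Its
norm and length are those of the vector $(c_j)$.
\end{definition}

\begin{lemma}\label{lem:fan}
A fan of length $\lambda$ has cost $\phi(\lambda)$.
\end{lemma}
\begin{IEEEproof}
For $n\ge n_0$ and $\lambda\le n^{1/4}$ this is Lemma~\ref{lem:table}.
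Otherwise $\log(n+\lambda)=O(b)$, where now
$b=\lceil\frac12\log(\lambda+1)\rceil$.

Consider a single target $j$ and one idle wire $m$. Cutting $c_j$ into
pieces of $b$ coefficients gives $c_j=\sum_p p\,q_p$, where $p$ runs
over the polynomials of degree less than $b$ and the $q_p\in R$ have
at most $\lceil\lambda/b\rceil$ terms altogether. For every $p$ apply
\[
x_j\add q_px_m,\quad x_m\add px_i,\quad
x_j\add q_px_m,\quad x_m\add px_i .
\]
This realizes $x_j\add c_jx_i$ by
$O(\lambda/b+b2^b)=O(\phi(\lambda))$ strings.

For $n<n_0$ treat the targets one at a time. For $n\ge n_0$ treat them
in four groups, so that every target $j$ of the current group can be
given two idle wires $j',j''$ of its own. Let $F$ perform all
operations $x_j\add c_jx_{j'}$ in parallel, using $m=j''$. Let $E$ add
$x_i$ to all $x_{j'}$ by means of a tree. Then $F,E,F,E$ has the
required effect and cost.
\end{IEEEproof}

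For an isotropic vector $u$, the \emph{transvection}
\[
\tau_u\colon v\mapsto v+\ip vu u
\]
preserves the form. For any circuit $C$ we have
$\tau_u=C\tau_{uC}C^{-1}$. We call $u$ \emph{anchored} if it is
isotropic and one of its $2n$ entries equals $1$.

\begin{lemma}\label{lem:anchor}
An anchored vector $u$ can be mapped to $Z_1$ by a bounded number of
fans of norm $O(\|u\|)$ and of strings of norm zero. Hence, if $u$ has
length $\lambda$, then $\tau_u$ has cost $\phi(\lambda)$.
\end{lemma}
\begin{IEEEproof}
After a swap of wires and possibly $H$, we have $x_1=1$. One fan
clears $x_2,\dots,x_n$, and a second one clears $z_2,\dots,z_n$. Since
the vector is isotropic, we then have $z_1=\bar z_1$, i.\,e.,
$z_1=\epsilon+h+\bar h$ with $\epsilon\in\F_2$ and
$\|h\|\le2\|u\|$. The commutator of the fan $x_2\add hx_1$ with the
$\Csign$ string joining wires $1$ and $2$ with $\ell=0$ is
$z_1\add(h+\bar h)x_1$. Together with $P^\epsilon$ it clears $z_1$,
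and $H$ yields $Z_1$. Finally, $\tau_{Z_1}$ is the string $P$.
\end{IEEEproof}

Applying Lemma~\ref{lem:anchor} to many short vectors would incur
depth $\log n$ for each of them. This is avoided by the following
lemma. Its proof expresses a product of transvections by the
triangular part of the Gram matrix, as is classical for reflections
\cite{Coxeter}, and then uses an identity in the spirit of Whitehead's
lemma (see \cite{Bass}).

\begin{lemma}\label{lem:batch}
Let $n\ge n_0$, and let $u_1,\dots,u_s$ be isotropic vectors whose
lengths sum to $t\le n^{1/4}$. Then $M=\tau_{u_1}\cdots\tau_{u_s}$ has
cost $t/\log n$.
\end{lemma}
\begin{IEEEproof}
The coefficient vectors of the $u_i$ span a subspace of $\F_2^{2n}$ of
dimension at most $t$. So there is a set $J$ of at most $t$ wires such
that on this subspace every $x_j$ with $j\notin J$ is a fixed sum of
the $x_i$ with $i\in J$. Clear these $x_j$ by Lemma~\ref{lem:table}.
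Then do the same for the $Z$-parts of the wires outside $J$, which
leaves their $X$-parts zero. The resulting circuit has a constant
matrix and cost $t/\log n$. Conjugating by it, we may assume that all
$u_i$ lie on a set of at most $2t$ wires.

Let $U$ be the matrix with rows $u_i$, and let
$G=(\ip{u_i}{u_j})_{i,j}$. Let $T$ be the sum of $I$ and the strictly
upper triangular part of $G$, so that $G=T+T^\dagger$. For a vector
$w$ on these wires put $\sigma=(\ip w{u_1},\dots,\ip w{u_s})$. Then
$wM=w+cU$, where $c_j=\ip w{u_j}+\sum_{i<j}c_iG_{ij}$. In other words,
\begin{equation}\label{eq:product}
wM=w+\sigma T^{-1}U .
\end{equation}
Borrow $s$ idle wires, denote their components by $x,z\in R^s$, and
define
\begin{align*}
A&\colon(w,x,z)\mapsto(w+xU,\;x,\;z+\sigma+xT),\\
B&\colon(w,x,z)\mapsto(w,\;zT^{-1},\;xT^\dagger),\\
C&\colon(w,x,z)\mapsto(w,\;xT,\;z(T^\dagger)^{-1}).
\end{align*}
Let a superscript $(i)$ denote the value after $i$ applications of
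$AB$. Then $\sigma^{(i+1)}=\sigma^{(i)}+x^{(i)}G$ and
\[
x^{(i+1)}=x^{(i)}+(z^{(i)}+\sigma^{(i)})T^{-1},\quad
z^{(i+1)}=x^{(i)}T^\dagger .
\]
It follows that $z^{(i+1)}+\sigma^{(i+1)}=\sigma^{(i)}+x^{(i)}T$, and
therefore
\[
x^{(i+2)}=x^{(i+1)}+x^{(i)}+\sigma^{(i)}T^{-1}=z^{(i)}T^{-1}.
\]
In particular $x^{(0)}+x^{(1)}+x^{(2)}=\sigma T^{-1}$. By
(\ref{eq:product}) we get
\[
(AB)^3\colon(w,x,z)\mapsto(wM,\;xT^\dagger T^{-1},\;zT^{-1}T^\dagger).
\]
With $H$ acting on all $s$ borrowed wires we have $B=HC^{-1}$, and the
action of $(AB)^3$ on $(x,z)$ is that of $B^2$. Thus
\begin{equation}\label{eq:identity}
M=(AB)^3B^{-2},
\end{equation}
and it remains to realize $A$ and $C$.

Write $U=(U_X|U_Z)$ and $w=(w_X|w_Z)$. The $\Cnot$ strings for
$w_X\add xU_X$, followed by the $\Csign$ strings for $w_Z\add xU_Z$,
add $\sigma+xU_XU_Z^\dagger$ to $z$. The matrix
$\Gamma=T+U_XU_Z^\dagger$ satisfies $\Gamma+\Gamma^\dagger=G+G=0$. So
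the missing operation $z\add x\Gamma$ is a product of $\Csign$ and $P$
strings. Each of these three parts of $A$ has $O(t^3)$ strings.

For $C$ we halve recursively, using
\[
\begin{pmatrix}T_1&Q\\0&T_2\end{pmatrix}=
\begin{pmatrix}I&QT_2^{-1}\\0&I\end{pmatrix}
\begin{pmatrix}T_1&0\\0&T_2\end{pmatrix}.
\]
The entries of $QT_2^{-1}$ are sums of products
$G_{i_1i_2}G_{i_2i_3}\cdots$ with increasing indices, so their norm is
at most $2\sum_i\|u_i\|\le t$. Hence each of the $\lceil\log s\rceil$
levels consists of $O(t^3)$ $\Cnot$ strings whose controls and targets
are disjoint.

As $t^3\le n^{3/4}$, there are enough idle wires to apply
Lemma~\ref{lem:par} throughout. So (\ref{eq:identity}) has size
$O(t^3\log(t+1))=O(n)$ and depth
$O(\log^2(t+1))=O(\sqrt t)=O(t/\log n+\log n)$.
\end{IEEEproof}

\begin{theorem}\label{th:product}
If $u_1,\dots,u_s$ are anchored vectors of lengths
$\lambda_1,\dots,\lambda_s$, then $\tau_{u_1}\cdots\tau_{u_s}$ has
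cost $\sum_i\phi(\lambda_i)$.
\end{theorem}
\begin{IEEEproof}
For $n<n_0$ apply Lemma~\ref{lem:anchor} to each factor. Otherwise
apply it only to the long factors, i.\,e., those with
$\lambda_i>n^{1/4}/2$. Cut each maximal run of short factors into
batches of total length between $n^{1/4}/2$ and $n^{1/4}$ and at most
one shorter batch at its end, and apply Lemma~\ref{lem:batch} to all
batches. Count a shorter batch together with the long factor following
it, if there is one. Then all pieces but one have cost
$\Omega(n^{1/4}/\log n)$, which is $\Omega(\log n)$. So the costs add.
\end{IEEEproof}

\section{Computing an Optimal Encoder}

We now construct a circuit which maps a stabilizer to $L_0$. The
encoder is its inverse. The first step sets one wire free.

\begin{lemma}\label{lem:first}
Let $n\ge3$, and let $g$ be an isotropic vector whose entries are
coprime. Then $g$ can be mapped to $Z_1$ by a bounded number of fans
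of norm $O(\|g\|)$ and of strings of norm zero.
\end{lemma}
\begin{IEEEproof}
We may assume that $z_3\ne0$. Let $\gamma=\gcd(z_1,\dots,z_n)$, taken
as a polynomial with constant term one. By Lemma~\ref{lem:gcd}(a), a
fan $z_2\add tz_1$ achieves $\gcd(z_2,\dots,z_n)=\gamma$. By
Lemma~\ref{lem:gcd}(b), a second fan achieves $z_1=\gamma$. A third
one then gives $z=(\gamma,0,\dots,0)$.

As $z_2=z_3=0$, we can now add multiples of $z_1$ and of the other
$x_j$ to $x_2$ or $x_3$ without changing any further entry. Apply
Lemma~\ref{lem:gcd}(a) with $c=\gcd(\gamma,x_1,x_4,\dots,x_n)\ne0$.
After a fan $x_3\add tx_2$, the entries $\gamma,x_1,x_3,\dots,x_n$ are
coprime. Two more fans, $x_2\add\sum_{j\ne2}t_jx_j$ and
$x_2\add t_0z_1$, achieve $x_2=1$, and Lemma~\ref{lem:anchor} applies.
In each step the norm of the fan is at most a constant multiple of the
norm of the current vector.
\end{IEEEproof}

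The next lemma is the core of the construction. We add a suitable
logical operator to the stabilizer and then remove the longest
generator. Moving the support of a logical operator by stabilizer
elements, as done in the proof, is familiar from the cleaning lemma
\cite{BT}.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $L\subset R^{2m}$ be a stabilizer of rank $\rho<m$ and degree
$\nu>0$. Then there is a stabilizer $L'$ of rank $\rho$ with
\[
\Delta:=\nu-\deg L'\ge\nu/(2\rho),
\]
and there are isotropic vectors $e,f\in L^\bot$ and
$e',f'\in L'^\bot$ of norm $O(\Delta)$, such that
\[
L+Re=L'+Re'\quad\text{and}\quad\ip ef=\ip{e'}{f'}=1 .
\]
\end{lemma}
\begin{IEEEproof}
Let $g_1,\dots,g_\rho$ be a minimal basis of $L$, ordered by degree,
and let $d=\deg g_\rho\ge\nu/\rho$. Put
$p=g_1\wedge\dots\wedge g_\rho$. Its extreme exponents are $0$ and
$\nu$, and $p\wedge v=0$ if and only if $v\in L$. For any vector $v$
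and any $s\in\Z$ we have:
\begin{enumerate}
\item[(i)] $v+L$ contains a vector supported in $[s,\infty)$ if and
only if $p\wedge v$ is supported in $[s,\infty)$.
\item[(ii)] $v+L$ contains a vector supported in $(-\infty,s]$ if and
only if $p\wedge v$ is supported in $(-\infty,s+\nu]$.
\end{enumerate}
The ``only if'' parts are clear. For the converse in (i), suppose that
the lowest exponent $j$ of $v$ is less than $s$. The coefficient of
$D^j$ in $p\wedge v$ vanishes, so the lowest coefficient of $v$ lies
in the span of the constant coefficients of the $g_i$. We cancel it by
adding shifts $D^jg_i$ and repeat. For (ii) use the leading
coefficients in the same way.

\emph{The vector $e$.}
Choose $e\in L^\bot\setminus L$ such that $\deg(p\wedge e)$ is
minimal, and denote this minimum by $\nu-a$. We claim that $a\ge0$. By
Theorem~\ref{th:forney}(a) and (b), for large $t$ the vectors of a
saturated module $K$ which are supported in $t$ consecutive blocks
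form a space of dimension $t\,{\rm rank}\,K-\deg K$. By (c), the
classes in $L^\bot/L$ with a representative in $t$ consecutive blocks
therefore form a space of dimension $2(m-\rho)t$. Apply this to the
intervals $[0,t]$, $[-t,0]$, and $[-t,t]$. Since $2(t+1)>2t+1$, some
non-zero class has representatives in both $[0,t]$ and $[-t,0]$. For
this class $p\wedge v$ is supported in $[0,\nu]$, which proves the
claim.

Shift $e$ so that $p\wedge e$ is supported in $[a,\nu]$. By (i) and
(ii), its class has representatives $e^+$ in $[0,\infty)$ and $e^-$ in
$(-\infty,0]$. Hence $\ip ee=\ip{e^+}{e^-}$ has no negative exponents,
and (\ref{eq:even}) forces $\ip ee=0$. Applying the procedure for (i)
to $e^-$ with $s=0$, we may assume that $e$ is supported in $[0,d-1]$.

The module $L^+=L+Re$ is self-orthogonal. It is also saturated.
Otherwise we would have $e\equiv c\tilde e$ modulo $L$ with
$\tilde e\in L^\bot$ and a non-unit $c$, and $p\wedge\tilde e$ would
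have smaller degree. Thus $\deg L^+=\nu-a$.

\emph{The module $L'$.}
Let $e'$ be a vector of largest degree $d'$ in a minimal basis of
$L^+$, and let $L'$ be spanned by the other vectors of that basis.
Then $\Delta=a+d'$. Two vectors of that basis complete
$g_1,\dots,g_{\rho-1}$ to an independent set, whose span has
saturation $L^+$. By (\ref{eq:sat}) we get $\nu-a\le\nu-d+2d'$. With
$\mu=a+d$ this means that
\begin{equation}\label{eq:drop}
\Delta\ge\mu/2\ge\nu/(2\rho).
\end{equation}
As $L^+$ is generated by vectors supported in $[0,d]$,
Theorem~\ref{th:forney}(b) gives $\|e'\|\le d$. By (\ref{eq:drop}), it
remains to find $f$ and $f'$ of norm $O(\mu)$.

\emph{A short dual basis.}
Consider the shifts $D^jg_i$ for which $[j,j+\deg g_i]$ meets
$[0,\mu]$. We claim that their restrictions to $[0,\mu]$ are linearly
independent over $\F_2$. Suppose that a non-empty sum $w$ of them
vanishes on $[0,\mu]$. Write $w=w^-+w^+$, with $w^-$ supported in
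$(-\infty,-1]$ and $w^+$ in $[\mu+1,\infty)$. Every shift of a
generator commutes with $w$ and, as $d\le\mu$, overlaps with at most
one of the two parts. Hence $w^\pm\in L^\bot$. The vector
$p\wedge w^-=p\wedge w^+$ is supported in $[\mu+1,\nu-1]$. As
$a\le\mu$, it vanishes by the choice of $e$. So $w^\pm\in L$, and by
Theorem~\ref{th:forney}(b) they are sums of shifts lying entirely to
the left or to the right of $[0,\mu]$. This contradicts the uniqueness
of the expansion of $w$.

By the claim, an operator supported in $[0,\mu]$ can have any
prescribed commutation relations with these shifts, and it commutes
with all other shifts. So there are vectors $g_i^*$ supported in
$[0,\mu]$ with $\ip{g_j}{g_i^*}=\delta_{ij}$.

\emph{The vectors $f$ and $f'$.}
The map $v\mapsto v+\sum_i\ip v{g_i}g_i^*$ projects $R^{2m}$ onto
$L^\bot$. Hence the images $b_1,\dots,b_{2m}$ of the unit vectors
generate $L^\bot$, and they have norm $O(\mu)$. Since $L^+$ is a
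direct summand, there is a linear functional on $R^{2m}$ which is zero
on $L$ and one on $e$. It has the form $\ip{\cdot}{v}$ with
$v\in L^\bot$. Thus the elements $\ip e{b_j}$ generate $R$, and
Lemma~\ref{lem:gcd}(b) yields $f\in L^\bot$ of norm $O(\mu)$ with
$\ip ef=1$.

The vectors $g_i^*+\ip{g_i^*}{e}f$ and $f$ are dual to the basis
$g_1,\dots,g_\rho,e$ of $L^+$. For a vector $b$ of this basis, let
$b^\circ$ be its dual vector, and let $\psi(b)$ be the coefficient of
$e'$ in its expansion in the minimal basis of $L^+$. By
Theorem~\ref{th:forney}(b), $\|\psi(b)\|\le d$. So
$f'=\sum_b\overline{\psi(b)}\,b^\circ$ has norm $O(\mu)$ and satisfies
$\ip b{f'}=\psi(b)$. This means that $f'\in L'^\bot$ and
$\ip{e'}{f'}=1$.

Finally, write $\ip ff=h+\bar h$ as in (\ref{eq:even}). Then $f+he$ is
isotropic and retains all other properties of $f$. We correct $f'$ by
a multiple of $e'$ in the same way.
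\end{IEEEproof}

To turn the exchange into a circuit, we use an observation which is
standard for block codes (see, e.g., \cite{KS}). If $v$ and $w$ are
isotropic and $\ip vw=1$, then $v+w$ is isotropic, and $\tau_{v+w}$
maps $v$ to $w$ and fixes every vector orthogonal to both. We denote
this step by $v\to w$.

\begin{algorithm}\label{alg}
The input is a stabilizer of rank $r$ and degree at most $\nu$ on
$n\ge3$ wires, where $0<r<n$.
\begin{enumerate}
\item Map a vector of least degree in a minimal basis to $Z_1$, using
Lemma~\ref{lem:first}. By self-orthogonality the other basis vectors
now have $x_1=0$, and row operations clear their entries $z_1$. The
stabilizer has become $RZ_1\oplus L$, where $L$ is a stabilizer of
rank $r-1$ on the wires $2,\dots,n$.
\item While $\deg L>0$, apply Lemma~\ref{lem:exchange} to $L$ and do
the following:
\begin{itemize}
\item Apply $Z_1\to X_1+f\to e$. This fixes $L$ and maps
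$RZ_1\oplus L$ to $L+Re=L'+Re'$.
\item Apply $e'\to X_1+f'\to Z_1$. This fixes $L'$ and yields
$RZ_1\oplus L'$. Replace $L$ by $L'$.
\end{itemize}
\item The stabilizer is now generated by a subspace
$V\subset\F_2^{2n}$. Let $V_0$ be spanned by $Z_1,\dots,Z_r$. While
$V\ne V_0$, choose $v\in V\setminus V_0$ and $v'\in V_0\setminus V$.
They are independent modulo $V\cap V_0$, so there is a constant vector
$w$ orthogonal to $V\cap V_0$ with $\ip vw=\ip{v'}w=1$. Apply
$v\to w\to v'$, which increases $\dim(V\cap V_0)$.
\end{enumerate}
\end{algorithm}

In physical terms, wire $1$ is in the state $\ket0\ket0\ldots$ at the
start of each round of step 2. The first half of the round moves one
logical qubit per block onto this wire. The second half moves it back
into the other wires, where it becomes a logical qubit of the code
$L'$.

\begin{theorem}\label{th:main}
Let $n\ge3$, $0<r<n$, and $\beta=(\nu+r)/\log(n+\nu)$. Every
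stabilizer of rank $r$ and degree at most $\nu$ on $n$ wires has an
encoder of size $O(n\beta+n)$ and depth $O(\beta+\log n)$, which can
be computed in time polynomial in $n$ and $\nu$. The encoder and its
inverse spread an error on one qubit by at most $O(\nu)$ blocks.
\end{theorem}
\begin{IEEEproof}
The vector used in step 1 of Algorithm~\ref{alg} has norm at most
$\nu/r$, and its entries are coprime because the stabilizer is
saturated. By Lemma~\ref{lem:fan}, this step has cost
$\phi(\nu+1)\le\beta$. It increases the degree of each basis vector by
$O(\nu/r)$, so that afterwards $\deg L=O(\nu)$ by (\ref{eq:sat}).

The four transvections of a round of step 2 belong to vectors with
$x_1=1$. Hence these vectors are anchored. They have length
$O(\Delta)$, where $\Delta\ge1$ is the drop of the degree in this
round, and the drops sum to $O(\nu)$. Step 3 uses at most $2r$
non-zero constant vectors, which are anchored as well. By
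Theorem~\ref{th:product}, steps 2 and 3 together have cost
\begin{equation}\label{eq:total}
r\,\phi(1)+\textstyle\sum_{\text{rounds}}\phi(\Delta).
\end{equation}
If $\nu\le n^4$, then $\log(n+\nu)=O(\log n)$, and (\ref{eq:total}) is
$O(\beta)$. Let $\nu>n^4$. A round which starts with
$\deg L\ge\sqrt\nu$ has $\Delta\ge\sqrt\nu/(2n)\ge\nu^{1/4}/2$, so
that $\phi(\Delta)=O(\Delta/\log(n+\nu))$. All other terms of
(\ref{eq:total}) sum to $O(\sqrt\nu+r)=O(\sqrt\nu)$. Again the total
is $O(\beta)$.

Since $\|\tau_u\|\le2\|u\|$, the matrix of the whole circuit and its
inverse have norm $O(\nu)$. This proves the claim about errors.

Finally, there are $O(\nu)$ rounds, and all polynomials which occur
have norm $O(\nu)$. To find $e$, we try $a=\deg L,\dots,1,0$ and look
for a vector of $L^\bot\setminus L$ supported in $[0,d-1]$ whose class
has representatives in $[a,\infty)$ and in $(-\infty,0]$. Only shifts
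$D^jg_i$ with $-d\le j\le a+d$ are involved, so this is a problem of
linear algebra of polynomial size. Everything else consists of linear
algebra, gcd computations, and edge coloring of bipartite graphs.
\end{IEEEproof}

For the parameters not covered by Theorem~\ref{th:main} we give up the
logarithmic saving. This settles the conjecture of \cite{GR07} in all
cases.

\begin{corollary}\label{cor:conj}
Every stabilizer of degree at most $\nu$ on $n\ge1$ wires has an
encoder of depth $O(n+\nu)$.
\end{corollary}
\begin{IEEEproof}
For $r=0$ there is nothing to do. Let $n=r=1$, with generator $(x|z)$.
As $x,z$ are coprime and $x\bar z=z\bar x$, we have
$(\bar x|\bar z)=D^j(x|z)$ for some $j$. If $j$ were odd, both entries
would have an even number of terms and would be divisible by $1+D$. So
after a shift, $x$ and $z$ are polynomials in $D+D^{-1}$. The strings
$H$, $P$, and $\Csign$ then carry out the Euclidean algorithm, with a
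bounded number of strings for each leading term that is cancelled.
This takes $O(\nu+1)$ strings.

Let $n=2$ and $r=1$. The Euclidean algorithm on two polynomials of
degree $O(\nu)$ takes $O(\nu+1)$ $\Cnot$ strings, whose product has
norm $O(\nu)$. We may assume that $z\ne0$, and we use it to get
$z=(\gamma,0)$. If $x_1=0$, apply $x_1\add z_1$. By
Lemma~\ref{lem:gcd}(a), a fan $x_2\add tz_1$ makes $x_1$ and $x_2$
coprime. The Euclidean algorithm on $x$ then gives a shift of an
anchored vector. We finish as in the proof of Lemma~\ref{lem:anchor},
realizing each fan by one string per term.

Let $r=n\ge2$. Apply the previous case or Theorem~\ref{th:main} to the
span of $n-1$ vectors of a minimal basis. After row operations, the
last vector lies on wire $n$ and has norm $O(\nu)$, so the first case
applies.
\end{IEEEproof}

\section{Lower Bounds}

As for block codes \cite{PMH,Jiang}, the lower bound comes from
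counting. The additional difficulty is that there are infinitely many
strings, since the delay $\ell$ is not bounded and long delays may
cancel. We show that only their residues matter.

\begin{theorem}\label{th:lower}
Let $n$, $r$, $\nu$, and $\beta$ be as in Theorem~\ref{th:main}. Among
the stabilizers of rank $r$ and degree at most $\nu$ on $n$ wires,
there is one for which every encoder has size $\Omega(n\beta+n)$, and
there is one for which every encoder has depth $\Omega(\beta+\log n)$.
\end{theorem}
\begin{IEEEproof}
Let $\delta=\lfloor\nu/2\rfloor$. Consider the first $r$ rows of
$(I|\Gamma)$, where $\Gamma=\Gamma^\dagger$ is an $n\times n$ matrix
with zero diagonal. Above the diagonal, let the first row of $\Gamma$
contain arbitrary polynomials supported in $[0,\delta]$, and let the
other rows contain arbitrary constants. These $r$ rows generate a
stabilizer. Each term of a minor has at most one factor with positive
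exponents and at most one with negative exponents, so the degree is at
most $2\delta\le\nu$. Different choices of the $r$ rows give different
stabilizers. The logarithm of their number is
\begin{equation}\label{eq:count}
(n-1)\delta+\sum_{i=1}^r(n-i)\ \ge\ \frac{(n-1)(\nu+r)}4 .
\end{equation}

Put $q=2\nu+1$. Suppose that encoders for two stabilizers $L$ and $L'$
of degree at most $\nu$ are the same sequence of strings, except that
their delays are merely congruent modulo $q$. Then their matrices are
congruent modulo $D^q-1$. The vectors of minors of the images of
$Z_1,\dots,Z_r$ are shifts of vectors $p$ and $p'$ supported in
$[0,\nu]$, and $p\equiv D^jp'$ for some $j$. Hence
$p_Ip'_J\equiv p_Jp'_I$ for all indices $I,J$. Both sides are
polynomials of degree less than $q$, so they are equal. Thus $p$ and
$p'$ are proportional, and $L$ and $L'$ span the same space over
$\F_2(D)$. As they are saturated, $L=L'$.

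With the delays taken modulo $q$, there are fewer than $4n^2q$
strings. So circuits of size at most $N$ encode at most $(4n^2q)^N$ of
our stabilizers. By (\ref{eq:count}), one of them requires size
$N=\Omega(n\beta)$. In a circuit of size $N$, some qubit takes part in
at least $N/n$ gates. So the same stabilizer requires depth
$\Omega(\beta)$.

If $r\ge n/2$, then $\beta=\Omega(n/\log n)$, and we are done. If
$r<n/2$, consider also the stabilizer of degree zero generated by
$Z_1,\dots,Z_{r-1}$ and $Z_r+\dots+Z_n$. Any encoder maps some $Z_i$
to an operator which involves more than $n/2$ wires. A string adds at
most one wire to an operator, and a layer of gates at most doubles its
weight. Hence the size is $\Omega(n)$ and the depth is
$\Omega(\log n)$.
\end{IEEEproof}

\section{Example}

We illustrate step 2 of Algorithm~\ref{alg} with the rate-$1/3$ code
from \cite{FGG}, which is also the example in \cite{GR06}. We place it
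on the wires $2,3,4$ and take wire $1$ to be in the state $\ket0$,
which is the situation after step 1. Writing constant vectors as Pauli
words, the module $L$ has the minimal basis
\[
g_1=XXX+D\cdot XZY,\qquad g_2=ZZZ+D\cdot ZYX
\]
and degree two. The words in each of the pairs $(XXX,ZZZ)$,
$(XZY,ZYX)$, and $(XYZ,ZXY)$ anticommute, and words from different
pairs commute.

In the first round $d=1$, so $e$ can be found within one block. The
candidates are $XYZ$, $ZXY$, and their sum, and all of them give
$a=0$. We may take
\[
e=XYZ,\quad f=ZXY,\quad e'=g_2,\quad f'=XXX .
\]
On all four wires, the vectors of the transvections are
\[
YZXY,\quad XYZX,\quad XYYY+D\cdot IZYX,\quad YXXX .
\]
The new module is generated by $XYZ$ and $g_1$ and has degree one.

In the second round, $XXX$ is a logical operator which is equivalent
to $D\cdot XZY$. Hence $a=1$, and we may take
\[
e=XXX,\quad f=g_2,\quad e'=XZY,\quad f'=ZYX .
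\]
This leaves the block code with generators $XYZ$ and $XXX$, which is
handled by step 3. Both terms of $\Delta=a+d'$ occur in this example.
In the first round the degree drops when $e'$ is removed, and in the
second round it drops when $e$ is added.

\section{Conclusion}

Every quantum convolutional stabilizer code has a subcode of finite
index with a non-catastrophic encoder whose depth is at most linear in
the block size and the overall constraint length. For $n\ge3$ and
$0<k<n$, the size and the depth of our encoders are simultaneously
optimal in the worst case, up to constant factors, among
shift-invariant Clifford circuits. We have not optimized the
constants, and for small codes direct elimination may well give
shorter circuits. We leave open the exact order of growth for $n=2$
and for $k=0$, and whether optimal size can be combined with minimal
memory in the sense of \cite{HHW}.

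\end{document}
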